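\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The thin obstacle limit]{A Short Proof of the Thin Obstacle Limit
for Two Dimensional Ideal Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacave proved that solutions of the two-dimensional Euler equations outside
smooth obstacles shrinking to an arc converge, along a subsequence, to a flow
around the arc [Ann. IHP Anal. Non Lin\'eaire, {\bf 26} (2009), 1121--1148].
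We give a short proof of this theorem, based on the maximum principle for Green
functions and on one energy identity. It uses neither the smoothness of the arc
nor any hypothesis on the conformal maps of the obstacles.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a plane ideal fluid moving around a body that becomes
thinner and thinner. Let $\Gamma$ be a Jordan arc of zero area, for instance a
$C^2$ arc. Let $\Omega_\e$ be bounded domains, each enclosed by a smooth Jordan
curve, which contain $\Gamma$ and contract to it:
\begin{equation}\label{shrink}
\Gamma\subset\Omega_\e,\qquad
\sup_{x\in\Omega_\e}\dist(x,\Gamma)\to0\quad\text{as }\e\to0 .
\end{equation}
Write $\Pi=\R^2\setminus\Gamma$ and
$\Pi_\e=\R^2\setminus\overline{\Omega_\e}$, and fix
$\omega_0\in C_c^\infty(\Pi)$ and $\gamma\in\R$. For small $\e$, a theorem of
Kikuchi \cite{Ki} provides a unique global solution $u^\e$ of the Euler
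equations in $\Pi_\e$ that is tangent to the boundary, vanishes at infinity,
and has initial vorticity $\omega_0$ and circulation $\gamma$ around the
obstacle. The problem is to find the limits of $u^\e$ and of
$\omega^\e=\curl u^\e$.

Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL} solved the corresponding
problem for an obstacle shrinking to a point. Lacave \cite{La} solved it for a
$C^2$ arc, under four assumptions on the conformal maps of the domains $\Pi_\e$
and on their derivatives. He later derived these assumptions from geometric
conditions \cite{La2}. G\'erard-Varet and Lacave \cite{GL1,GL2} then developed
a general theory of weak solutions in singular domains, in which Hausdorff
convergence of the obstacles is enough.

To state the result, let $T$ and $T_\e$ be conformal maps of $\Pi$ and $\Pi_\e$
onto $\{|z|>1\}$ that fix $\infty$. Set
$\alpha=\gamma+\int\omega_0$, $z^*=z/|z|^2$ and $z^\perp=(-z_2,z_1)$. The
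cutoff function of \cite{La} is $\Phi^\e=\Phi((|T_\e|-1)/\e)$, where
$\Phi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on
$[2,\infty)$. We extend $\Phi^\e$, $u^\e$ and $\omega^\e$ by zero inside the
obstacle.

\begin{theorem}\label{main}
Assume \eqref{shrink}. There are a sequence $\e=\e_k\to0$, a vector field $u$
and a function $\omega\in L^\infty(\R_+;L^1\cap L^\infty(\R^2))$ such that:
\begin{itemize}
\item[(a)] $\Phi^\e u^\e\to u$ strongly in $L^2_{\loc}([0,\infty)\times\R^2)$;
\item[(b)] $\Phi^\e\omega^\e\to\omega$ weak-$*$ in $L^\infty(\R_+;L^4(\R^2))$;
\item[(c)] for $t\ge0$ and $x\in\Pi$,
\begin{multline}\label{BS}
u(t,x)=\frac1{2\pi}DT^t(x)\bigg[\alpha\,\frac{T(x)^\perp}{|T(x)|^2}\\
+\int_\Pi\Big(\frac{(T(x)-T(y))^\perp}{|T(x)-T(y)|^2}
-\frac{(T(x)-T(y)^*)^\perp}{|T(x)-T(y)^*|^2}\Big)\omega(t,y)\,dy\bigg];
\end{multline}
\item[(d)] $\partial_t\omega+u\cdot\nabla\omega=0$ holds weakly in the whole
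plane: for every $\varphi\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\R^2}\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)
\,dx\,dt+\int_{\R^2}\omega_0\,\varphi(0,\cdot)\,dx=0 .
\end{equation}
\end{itemize}
\end{theorem}

This is Theorem 1.1 of \cite{La}, without its Assumption 3.1 on the maps $T_\e$
and without its regularity conditions on the arc. The notion of weak solution
in \cite[\S5.3]{La} also asks that $\diver u=0$, that $u$ vanish at infinity,
and that $\curl u=\omega+g_\omega\delta_\Gamma$, where $g_\omega$ is the jump
of the tangential velocity across the $C^2$ arc. We prove these properties in
Proposition \ref{sheet}. The rate of blow-up of $u$ at the endpoints, which is
also discussed in \cite{La}, is not part of the theorem; we neither use it nor
reprove it.

The proof in \cite{La} works with the Biot--Savart kernel, which contains the
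factor $DT_\e$. It therefore needs the boundary behavior of $DT$, uniform
bounds on singular integrals, a separate estimate of
$u^\e\cdot\nabla\Phi^\e$, and a decomposition of $\Phi^\e u^\e-u$ into nine
terms. The proofs in \cite{GL1,GL2} need no boundary regularity. They rely
instead on the $\gamma$-convergence of open sets, on a uniform Poincar\'e
inequality obtained from capacity, and on Carath\'eodory convergence of the
maps $T_\e$, and they treat the harmonic and rotational parts of the velocity
separately.

None of these tools appears below. Since $\Pi_\e\subset\Pi$, the Green
functions of all the domains $\Pi_\e$ are dominated by a single function, the
Green function of $\Pi$. This bounds the stream functions pointwise, up to the
obstacle, and identifies their limit by dominated convergence. The harmonic
part is just the case of a pole at infinity. The same inclusion makes the
stream function of $u^\e$ an admissible test function for the limit problem,
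and this gives strong convergence. The inclusion is a hypothesis of \cite{La}
but not of \cite{GL1,GL2}, and we do not claim the full generality of those two
papers.

Several ingredients are borrowed. The explicit Biot--Savart law comes from
\cite{ILL}. Extension by zero, and the use of an energy identity to turn weak
$H^1$ convergence of stream functions into strong convergence, are found in
\cite[\S2.3]{GL1}. The monotonicity and convergence of Green functions are
classical \cite[\S4.4]{Ra}, and we include their proof. Our contribution is the
observation that this monotonicity supplies all the uniform estimates the
theorem needs.

Section 2 compares the Green functions, and Section 3 recalls what we use about
the smooth flows. Section 4 contains two {\it a priori} estimates. In Section 5
we prove Theorem \ref{main} and then compute the curl of the limit velocity. A
list of notations closes the paper.

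\section{The Green function of an exterior domain}

We identify $\R^2$ with $\C$ and write $B_R=B(0,R)$. Integrals without a domain
are taken over $\R^2$. The letter $C$ denotes constants independent of $\e$,
$t$ and $R$.

\subsection{Conformal maps}

The maps $T$ and $T_\e$ exist by the Riemann mapping theorem. They are unique
up to a rotation, which affects none of our formulas. We need two elementary
properties of $T$. First, $T$ has a simple pole at infinity, so that
$T(x)=cx+O(1)$ and $T'(x)\to c\ne0$ as $|x|\to\infty$. Second, $|T(x)|\to1$ as
$x\to\Gamma$, because $T$ is a homeomorphism of $\Pi\cup\{\infty\}$ onto
$\{|z|>1\}\cup\{\infty\}$. The same holds for $T_\e$ in $\Pi_\e$.

The Green function of $\Pi$, with a pole at $y\in\Pi$ or at infinity, is
\[
G(x,y)=\frac1{2\pi}\log\frac{|T(x)\overline{T(y)}-1|}{|T(x)-T(y)|},
\qquad G(x,\infty)=\frac1{2\pi}\log|T(x)| .
\]
Our sign is opposite to that of \cite{La}. The identity
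\[
|z\bar\eta-1|^2-|z-\eta|^2=(|z|^2-1)(|\eta|^2-1)
\]
shows that $G>0$ and that $G(x,y)\to0$ as $x\to\Gamma$ with $y$ fixed. We set
$G=0$ when one of its arguments lies on $\Gamma$. We define $G_\e$ in the same
way from $T_\e$, and set $G_\e=0$ when one of its arguments lies in
$\overline{\Omega_\e}$.

\subsection{Comparison of Green functions}

We use the maximum principle in the following form. Let $U$ be $\Pi$ or
$\Pi_\e$. Suppose that $h$ is harmonic in $U$, except possibly at one point,
and is bounded near that point and near infinity. Then both singularities are
removable, so $h\le\limsup_{x\to\partial U}h(x)$ in $U$.

\begin{lemma}\label{green}
\begin{itemize}
\item[(i)] For $x\in\R^2$ and $y\in\R^2\cup\{\infty\}$ with $y\ne x$,
\[
0\le G_\e(x,y)\le G(x,y)\qquad\text{and}\qquad
\lim_{\e\to0}G_\e(x,y)=G(x,y).
\]
\item[(ii)] For $R\ge2$, $x\in B_R$ and $y\in\R^2\setminus\{x\}$,
\[
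G(x,\infty)\le C\log R,\qquad
G(x,y)\le C\log R+\log\Big(1+\frac1{|x-y|}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $y\in\Pi_\e\cup\{\infty\}$. The logarithmic poles of $G(\cdot,y)$ and
$G_\e(\cdot,y)$ cancel in the difference of these functions, and this
difference equals $G(\cdot,y)$ on $\partial\Omega_\e$. By the maximum
principle,
\[
0\le G(\cdot,y)-G_\e(\cdot,y)\le\max_{\partial\Omega_\e}G(\cdot,y)
\qquad\text{in }\Pi_\e .
\]
This proves the inequalities in (i), since $G_\e=0$ in all other cases. By
\eqref{shrink}, the right side tends to $0$, and each point of $\Pi$ belongs to
$\Pi_\e$ for small $\e$. This proves the convergence, which is trivial when $x$
or $y$ lies on $\Gamma$.

(ii) The first bound follows from $|T(x)|\le C(1+|x|)$. For the second, we may
assume $x,y\in\Pi$. Choose $R_0$ with $\Gamma\subset B_{R_0}$. The function
\[
h(x)=2\pi G(x,y)+\log|x-y|-\log|T(x)|
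\]
is harmonic in $\Pi\setminus\{y\}$ and bounded near $y$ and near infinity. Its
upper limit at $\Gamma$ is at most $\log(|y|+R_0)$, so
$h\le\log(|y|+R_0)$ in $\Pi$. To conclude, note that
$|y|+R_0\le(R+R_0)(1+|x-y|)$ for $x\in B_R$.
\end{proof}

\section{Flow around a smooth obstacle}

\subsection{The initial-boundary value problem}

We take $\e$ so small that $\supp\omega_0\subset\Pi_\e$. We use two classical
facts about the Euler equations in the fixed smooth domain $\Pi_\e$; see
\cite{Ki} and \cite{ILL}.

\emph{Transport.} The velocity $u^\e$ is continuous on
$[0,\infty)\times\overline{\Pi_\e}$. Its flow $X^\e(t,\cdot)$ consists of area
preserving homeomorphisms of $\Pi_\e$, and
$\omega^\e(t,X^\e(t,x))=\omega_0(x)$.

\emph{The Biot--Savart law.} One has $u^\e=\nabla^\perp\psi^\e$, where
\begin{equation}\label{psie}
\psi^\e(t,x)=\alpha\,G_\e(x,\infty)-\int G_\e(x,y)\,\omega^\e(t,y)\,dy .
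\end{equation}
The stream function $\psi^\e(t,\cdot)$ belongs to $C^1(\overline{\Pi_\e})$,
vanishes on $\partial\Omega_\e$, and solves $\Delta\psi^\e=\omega^\e$ in
$\Pi_\e$.

Beyond these two facts, we only use that $\omega_0$ is bounded and has compact
support.

\subsection{Extension to the plane}

Formula \eqref{psie} extends $\psi^\e$ by zero to a locally Lipschitz function
on $\R^2$, and $u^\e=\nabla^\perp\psi^\e$ holds in the whole plane. By
transport,
\begin{equation}\label{Lp}
\|\omega^\e(t)\|_{L^p}=\|\omega_0\|_{L^p},\qquad 1\le p\le\infty .
\end{equation}
Let $\rho^\e$ stand for either $\omega^\e$ or $|\omega^\e|$, and let $\varphi$
be any smooth function on $[0,\infty)\times\R^2$. Then
$\int\rho^\e\varphi\,dx=\int_{\Pi_\e}\rho^\e(0,x)\,\varphi(t,X^\e(t,x))\,dx$.
Differentiating and changing variables back, we get
\begin{equation}\label{transport}
\frac d{dt}\int\rho^\e\varphi\,dx
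=\int\rho^\e\,(\partial_t\varphi+u^\e\cdot\nabla\varphi)\,dx .
\end{equation}
Here $\varphi$ need not vanish near the obstacle. For this reason the cutoff
$\Phi^\e$ will never be differentiated.

\begin{remark}
Condition \eqref{shrink} adds nothing to the hypotheses of \cite{La}. There the
obstacles contain $\Gamma$, a given point $x_0\in\Pi$ lies in $\Pi_\e$ for
small $\e$, and $T_\e-T\to0$ uniformly on $\Pi_\e\cap B_R$ for each $R$. Let
$1<r<|T(x_0)|<r'$. Since $|T_\e|=1$ on $\partial\Omega_\e$, the bounded
connected set $\{r<|T|<r'\}$ misses $\partial\Omega_\e$ for small $\e$. It
contains $x_0$, so it misses $\Omega_\e$ too. As $\Omega_\e$ is connected and
contains $\Gamma$, we get $|T|\le r$ on $\Omega_\e\setminus\Gamma$. Letting
$r\to1$ gives \eqref{shrink}.
\end{remark}

\section{{\it A priori} estimates}

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and
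put $\chi_R=\chi(\cdot/R)$.

\subsection{Velocity estimate}

Since $\psi^\e$ vanishes on $\partial\Omega_\e$, we can test the equation
$\Delta\psi^\e=\omega^\e$ with $\chi_R\psi^\e\in H^1_0(\Pi_\e)$. This gives the
energy identity
\begin{equation}\label{energy}
\int\nabla\psi^\e\cdot\nabla(\chi_R\psi^\e)=-\int\omega^\e\chi_R\psi^\e .
\end{equation}

\begin{lemma}\label{bound}
For all $t\ge0$ and $R\ge2$,
\[
\|\psi^\e(t)\|_{L^\infty(B_R)}\le C\log R,\qquad
\|u^\e(t)\|_{L^2(B_R)}\le C\log R .
\]
\end{lemma}

\begin{proof}
The function $\log(1+1/|x|)$ is integrable on $B_1$ and bounded outside $B_1$.
The first bound thus follows from \eqref{psie}, \eqref{Lp} and Lemma
\ref{green}. Next, \eqref{energy} can be written as
\[
\int\chi_R|\nabla\psi^\e|^2
=\frac12\int(\psi^\e)^2\Delta\chi_R-\int\omega^\e\chi_R\psi^\e .
\]
The norm $\|\Delta\chi_R\|_{L^1}$ does not depend on $R$. By the first bound on
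$B_{2R}$, the right side is therefore at most $C(\log R)^2$.
\end{proof}

\subsection{Temporal estimate}

\begin{lemma}\label{time}
For each $\varphi\in C_c^\infty(\R^2)$, the functions
$t\mapsto\int\omega^\e(t)\varphi$ are Lipschitz, uniformly in $\e$. Moreover,
if $R\ge2$ and $\supp\omega_0\subset B_R$, then
\begin{equation}\label{tail}
\int_{|x|>2R}|\omega^\e(t,x)|\,dx\le Ct\,\frac{\log R}R .
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ does not depend on $t$, the right side of \eqref{transport} is
bounded in absolute value by
$\|\omega_0\|_{L^2}\|\nabla\varphi\|_{L^\infty}
\|u^\e\|_{L^2(\supp\nabla\varphi)}$.
With Lemma \ref{bound}, the choice $\rho^\e=\omega^\e$ gives the first claim.
The choice $\rho^\e=|\omega^\e|$, $\varphi=1-\chi_R$ gives \eqref{tail}.
\end{proof}

\section{Passing to the limit}

\subsection{Strong convergence of the velocity}

Take a sequence $\varphi_j\in C_c^\infty(\R^2)$ that is dense in $L^2(\R^2)$.
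By Lemma \ref{time}, the Arzel\`a--Ascoli theorem and a diagonal extraction,
there is a sequence $\e=\e_k\to0$ along which each function
$t\mapsto\int\omega^\e(t)\varphi_j$ converges locally uniformly. From now on
$\e$ runs through this sequence. In view of \eqref{Lp},
\begin{equation}\label{wconv}
\omega^\e(t)\rightharpoonup\omega(t)
\quad\text{weakly in }L^2(\R^2),\text{ for every }t\ge0 .
\end{equation}
The limit is weakly continuous in $t$. By lower semicontinuity it satisfies
\eqref{tail} and $\|\omega(t)\|_{L^p}\le\|\omega_0\|_{L^p}$ for
$1\le p\le\infty$. We define
\begin{equation}\label{psi}
\psi(t,x)=\alpha\,G(x,\infty)-\int G(x,y)\,\omega(t,y)\,dy,
\qquad u=\nabla^\perp\psi .
\end{equation}

\begin{proposition}\label{strong}
For every $t\ge0$, $\psi^\e(t)\to\psi(t)$ strongly in $H^1_{\loc}(\R^2)$.
\end{proposition}

\begin{proof}
We fix $t$ and omit it from the notation.

\emph{Weak convergence.} Fix $x$, take $R>|x|$ large, and split the integrals
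in \eqref{psie} and \eqref{psi} at $|y|=2R$. By Lemma \ref{green} and dominated
convergence, $G_\e(x,\cdot)\to G(x,\cdot)$ in $L^2(B_{2R})$. The inner parts
therefore converge, by \eqref{wconv}. By Lemma \ref{green} and \eqref{tail},
the outer parts are bounded by $Ct(\log R)^2/R$, which is arbitrarily small.
Since also $G_\e(x,\infty)\to G(x,\infty)$, we obtain $\psi^\e(x)\to\psi(x)$.
The two bounds of Lemma \ref{bound} now give $\psi\in H^1_{\loc}(\R^2)$ and
\begin{equation}\label{H1weak}
\psi^\e\to\psi\ \text{ strongly},\qquad
\nabla\psi^\e\rightharpoonup\nabla\psi\ \text{ weakly},
\qquad\text{in }L^2_{\loc}(\R^2).
\end{equation}

\emph{Strong convergence.} Each compact subset of $\Pi$ lies in $\Pi_\e$ for
small $\e$, so in the limit $\Delta\psi=\omega$ in $\Pi$. The function
$\chi_R\psi^\e$ is Lipschitz, with compact support in
$\overline{\Pi_\e}\subset\Pi$. It is thus an admissible test function for this
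equation:
\[
\int\nabla\psi\cdot\nabla(\chi_R\psi^\e)=-\int\omega\,\chi_R\psi^\e .
\]
Subtracting this from \eqref{energy} and rearranging, we find
\begin{multline*}
\int\chi_R|\nabla(\psi^\e-\psi)|^2
=-\int(\omega^\e-\omega)\,\chi_R\psi^\e\\
-\int\nabla(\psi^\e-\psi)\cdot
\big(\psi^\e\nabla\chi_R+\chi_R\nabla\psi\big).
\end{multline*}
By \eqref{wconv} and \eqref{H1weak}, each integral on the right pairs a
sequence that tends weakly to zero in $L^2(B_{2R})$ with one that converges
strongly. Both integrals tend to zero, and $R$ is arbitrary.
\end{proof}

\subsection{The limit vorticity equation in $\R^2$}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{strong}, Lemma \ref{bound} and dominated convergence in time
give
\begin{equation}\label{uconv}
u^\e\to u\quad\text{strongly in }L^2_{\loc}([0,\infty)\times\R^2).
\end{equation}
For $x\in\Pi$, Lemma \ref{green}(i) with $y=\infty$ says that
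$|T_\e(x)|\to|T(x)|>1$. Hence $\Phi^\e\to1$ almost everywhere.

(a) Write $\Phi^\e u^\e-u=\Phi^\e(u^\e-u)+(\Phi^\e-1)u$. The first term tends
to zero by \eqref{uconv}, and the second by dominated convergence.

(b) By \eqref{Lp}, the convergence \eqref{wconv} also holds weakly in $L^4$.
Let $\varphi\in L^1(\R_+;L^{4/3}(\R^2))$. For almost every $t$ we have
$\Phi^\e\varphi(t)\to\varphi(t)$ in $L^{4/3}$, and so
$\int\Phi^\e\omega^\e\varphi\,dx\to\int\omega\varphi\,dx$. These integrals are
bounded by $\|\omega_0\|_{L^4}\|\varphi(t)\|_{L^{4/3}}$, so we may integrate in
time.

(c) Put $z=T(x)$ and $\eta=T(y)$. Since $|z\bar\eta-1|=|\eta|\,|z-\eta^*|$, and
since the similarity $DT^t(x)$ commutes with $\perp$,
\[
-\nabla_x^\perp G(x,y)=\frac1{2\pi}DT^t(x)
\Big(\frac{(z-\eta)^\perp}{|z-\eta|^2}
-\frac{(z-\eta^*)^\perp}{|z-\eta^*|^2}\Big).
\]
Likewise $\nabla^\perp G(x,\infty)=\frac1{2\pi}DT^t(x)\,z^\perp/|z|^2$. Let $x$
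range over a compact subset of $\Pi$. Then $|z-\eta^*|\ge|z|-1$ is bounded
below, and so is $|z-\eta|/\min(1,|x-y|)$, because $T$ is a diffeomorphism. The
kernel is therefore $O(1+|x-y|^{-1})$. As $\omega(t)\in L^1\cap L^\infty$, we
may differentiate \eqref{psi} under the integral sign, which gives \eqref{BS}.

(d) Integrating \eqref{transport} in time shows that $(u^\e,\omega^\e)$
satisfies \eqref{weak}. In $L^2(\supp\varphi)$, $u^\e$ converges strongly by
\eqref{uconv}, and $\omega^\e$ converges weakly by \eqref{wconv} and
\eqref{Lp}. Hence $(u,\omega)$ satisfies \eqref{weak}.
\end{proof}

\subsection{Curl and divergence of the limit velocity}

Theorem \ref{main} is now proved. We finish with the remaining properties in
the definition of weak solution of \cite{La}. This is the only place where the
regularity of $\Gamma$ matters, since it gives a meaning to the jump of $u$. We
use the standard boundary regularity theorem \cite[Corollary 8.36]{GT}: if $S$
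is a $C^2$ portion of the boundary of a domain $U$, and if $v\in H^1(U)$ has
zero trace on $S$ and $\Delta v\in L^\infty(U)$, then $v\in C^1(U\cup S)$.

\begin{proposition}\label{sheet}
Fix $t\ge0$. Then $\diver u=0$ in $\R^2$, and $u(x)\to0$ as $|x|\to\infty$.

Suppose that $\Gamma$ is of class $C^2$, with unit tangent $\tau$ and arclength
measure $\delta_\Gamma$. Away from the endpoints, $u$ has continuous limits
$u_{\rm up}$ and $u_{\rm down}$ on $\Gamma$, taken from the sides $\tau^\perp$
and $-\tau^\perp$. Both are tangent to $\Gamma$, and
\[
\curl u=\omega+g_\omega\delta_\Gamma\quad\text{in }\mathcal D'(\R^2),
\qquad g_\omega=(u_{\rm down}-u_{\rm up})\cdot\tau .
\]
Moreover $g_\omega\in L^1(\Gamma)$ and $\int_\Gamma g_\omega\,ds=\gamma$.
\end{proposition}

\begin{proof}
The field $u=\nabla^\perp\psi$ is divergence free. For large $|x|$ and all
$y\in\Pi$ we have $|T(x)-T(y)|\ge\frac{|c|}2|x-y|$. This follows from the
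boundedness of $T(x)-cx$ when $|x-y|$ is large, and from $T'\to c$ otherwise.
For large $|x|$, \eqref{BS} thus gives
\[
|u(x)|\le\frac C{|x|}+C\int\frac{|\omega(y)|}{|x-y|}\,dy .
\]
The region $|x-y|<\delta$ contributes at most $C\delta$ to the integral, and
the rest tends to zero by dominated convergence. Hence $u\to0$ at infinity.

Let $n$ be the unit normal to $\partial\Omega_\e$ pointing into the fluid. By
Green's formula, $\Delta\psi^\e=\omega^\e+\nu_\e$ in $\R^2$, where $\nu_\e$ is
the measure $\partial_n\psi^\e\,ds$ on $\partial\Omega_\e$. For each
$y\in\Pi_\e\cup\{\infty\}$, the Poisson kernel $\partial_nG_\e(\cdot,y)$ is
nonnegative and has integral $1$. By \eqref{psie}, $\nu_\e$ therefore has mass
$\alpha-\int\omega_0=\gamma$ and total variation at most
$|\alpha|+\|\omega_0\|_{L^1}$. In the limit,
$\curl u=\Delta\psi=\omega+\nu$, where $\nu$ is a finite signed measure on
$\Gamma$ of mass $\gamma$.

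The measure $\nu$ has no atom. Indeed, testing $\Delta\psi=\omega+\nu$ with
$\chi_r(\cdot-p)$ gives
\[
|\nu(\{p\})|\le\limsup_{r\to0}
\big(\|\nabla\chi\|_{L^2}\|\nabla\psi\|_{L^2(B(p,2r))}+Cr^2\big)=0 .
\]
It remains to compute $\nu$ away from the endpoints. The functions $\psi^\e$
vanish near $\Gamma$, so by Proposition \ref{strong} the trace of $\psi$ on
$\Gamma$ is zero. By boundary regularity, $\psi$ is $C^1$ up to each side of
the open arc. Hence $u_{\rm up}$ and $u_{\rm down}$ exist, and they are tangent
because $\psi=0$ on $\Gamma$. Finally, Green's formula on the two sides shows
that the density of $\nu$ is the jump of
$\tau^\perp\cdot\nabla\psi=-u\cdot\tau$, which is $g_\omega$.
\end{proof}

\section*{List of notations}

\noindent
\begin{tabular}{ll}
$\Gamma$, $\Omega_\e$ & the arc and the obstacles, see \eqref{shrink}\\
$\Pi$, $\Pi_\e$ & their exteriors\\
$T$, $T_\e$ & conformal maps of $\Pi$, $\Pi_\e$ onto $\{|z|>1\}$\\
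$G$, $G_\e$ & nonnegative Green functions, extended by zero\\
$\psi^\e$, $\psi$ & stream functions, see \eqref{psie} and \eqref{psi}\\
$\gamma$, $\alpha$ & the circulation, and $\gamma+\int\omega_0$\\
$\Phi^\e$, $\chi_R$ & cutoff functions near the obstacle and at scale $R$
\end{tabular}

\end{document}
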